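\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Autonomous Quantum Computing Structures and the Energy Cost of Emergent Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One time-independent cubic Hamiltonian on twelve bosonic modes is shown to reproduce, in the mean amplitude of one mode, all orbits of any continuous self-map of a compact subset of $\C$. The initial condition enters as a coherent state and the map as a program state, and the Hamiltonian depends on neither. The orbits are followed for all times to any prescribed accuracy, and exactly if the map is polynomial. For a $C^2$ map with a trapping region and expansion rate $\lambda>0$, the least photon number with which any quantum device can follow $s$ steps is $\exp(e^{(\lambda+o(1))s})$, and the same Hamiltonian attains it. The rate is computed in closed form for Chirikov's standard map, whose second iterate cannot be reproduced exactly at any finite energy. For a register holding $e^{\nu s}$ copies of the input the rate becomes $\min\{\lambda,\max\{0,2\lambda-\nu\}\}$, which separates three regimes.
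\end{abstract}

\noindent\textbf{Keywords:} Quantum Computation, Quantum Chaos, Emergence, Coherent States, Lyapunov Exponent.

\section{Quantum Chaos and Autonomous Computation}

Quantum chaos and continuous-variable quantum computation share a basic question: to what extent can a linear quantum evolution carry a nonlinear classical one? Gon\c{c}alves \cite{G} posed it for coherent states. A map $F$ \emph{emerges} when the input $|c\rangle$ gives the quantum average $F^s(c)$ of the annihilation operator after $s$ steps. He proved that every orbit of every bounded map on $\C$ emerges under the displacement gates $D(F(c))D(c)^\dagger$. These gates depend on the current state, so whoever applies them must already know the orbit. The present work removes this dependence and determines what doing so costs.

Several lines of research use state-independent dynamics. The coherent-state form of Carleman linearization is exact, but in general it is not unitary \cite{Ko,ESP}. Koopman--von Neumann embeddings are unitary \cite{K,TC,J,DS}, but they transport a distribution, whose mean need not follow an orbit. Cascade quantization gives a Lindblad generator with any prescribed planar polynomial drift \cite{CMKN,Li}, and the mean obeys the classical equation after a mean-field closure. Closest to our exact statement are the nonlinear amplifiers of \cite{EWC} and the unbiased estimators of polynomials of a coherent amplitude in \cite{KPWM}. Each of these evaluates one function, with a device or a post-processing designed for that function. In classical analysis, one polynomial differential equation can approximate any continuous function of time \cite{BP}.

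On the side of costs, exponential sensitivity is known to require exponentially many copies of a qubit-encoded or amplitude-encoded input \cite{GKJ,LENS}. Particular circuits of cubic gates are known to have doubly exponential energy growth \cite{R}. We know of no earlier finite-energy unitary evolution whose mean follows all orbits of a general chaotic map for all times, and of no earlier determination of the energy this requires.

In \emph{section 2} we construct one cubic Hamiltonian from which the orbits of all continuous maps emerge. The same Hamiltonian serves for every map, initial condition and time, and no classical limit is taken.

In \emph{section 3} we prove a doubly exponential lower bound on the energy of any device that follows a chaotic map on average. We then show that our Hamiltonian meets it.

In \emph{section 4} we treat Chirikov's standard map, and in \emph{section 5} we find the trade-off between energy and the number of input registers. \emph{Section 6} discusses the scope of the results.

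\section{Autonomous Quantum Computing Structures and Nonlinear Dynamics}

Let an \emph{autonomous quantum computing structure} be a finite set of bosonic modes with one self-adjoint Hamiltonian $H$. The first mode is the \emph{data mode}. It has annihilation operator $a$ and starts in the coherent state $|c\rangle$. The other modes start in a \emph{program} $|\varphi\rangle$ that does not depend on $c$. Put
\[
\langle a\rangle_{t,c}=\langle c,\varphi|\,e^{iHt}a\,e^{-iHt}\,|c,\varphi\rangle ,
\]
and let $\mathcal N_{t,c}$ be the mean photon number of all the modes together at time $t$. \emph{Energy} will always mean photon number. Integer times correspond to powers of the single gate $e^{-iH}$. Below, $C$ denotes a constant that may change from line to line.

We use twelve modes, represented on $L^2(\R^{12})$ with coordinates
\[
q=(A,\kappa_1,\kappa_2,\Lambda,W,z,r)\in\C^5\times\R^2,\qquad \Lambda=\eta+i\omega .
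\]
The coordinate $A$ describes the data mode and a partner mode $a'$, through
\[
a=\tfrac12A+\partial_{\bar A},\qquad a'=\tfrac12\bar A+\partial_A .
\]
Thus $A=a+a'^\dagger$ is the usual pair of commuting heterodyne quadratures. The ten remaining real coordinates are the position quadratures of the other modes. The total number operator is $\frac12(|q|^2-\Delta)-6$. The state $|c\rangle\otimes|0\rangle$ of the first two modes is
\begin{equation}\label{coh}
\psi_c(A)=\pi^{-1/2}\exp\left(-\tfrac12|A-c|^2+\tfrac12(c\bar A-\bar cA)\right),
\end{equation}
as one checks from $a\psi_c=c\psi_c$ and $a'\psi_c=0$.

Put $\ell=\kappa_1A+\kappa_2\bar A$, and let $v$ be the quadratic vector field
\[
\dot\Lambda=\ell,\qquad \dot z=rz,\qquad \dot W=(\Lambda+z)W,\qquad \dot A=\dot\kappa_1=\dot\kappa_2=\dot r=0 .
\]
Its flow $\Phi_t$ exists for all real $t$ and is given by
\begin{equation}\label{flow}
\Lambda\mapsto\Lambda+t\ell,\quad z\mapsto ze^{rt},\quad W\mapsto We^{\Theta_t},\qquad
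\Theta_t=t\Lambda+\tfrac12t^2\ell+z\alpha_t(r),
\end{equation}
where $\alpha_t(r)=\int_0^te^{r\tau}d\tau$. The Jacobian determinant is $J_t=\exp(rt+2\re\Theta_t)$.

Let $T_t$ be the Koopman--von Neumann group, defined by $(T_t\chi)\circ\Phi_t=J_t^{-1/2}\chi$. Let $G$ be the Gaussian gate of multiplication by $\exp(W\bar A-\bar WA)$, which satisfies $G^\dagger aG=a+W$. Define $H$ by $e^{-iHt}=GT_tG^\dagger$. Differentiation at $t=0$ gives
\begin{equation}\label{H}
H=-i\left(v\cdot\nabla+\tfrac r2+\eta+z\right)-2\im\left[(\Lambda+z)W\bar A\right].
\end{equation}
This is a polynomial of degree three in the quadratures. It is essentially self-adjoint on $C_c^\infty(\R^{12})$, because that space is dense, lies in the domain of $H$ and is invariant under the group \cite[Theorem VIII.10]{RS}.

Each term of $\Theta_t$ has its own task. The factor $e^{it\omega}$ selects the time step by Fourier orthogonality. The factor $e^{t^2\ell/2}$ generates all monomials in $A$ and $\bar A$. The factor $e^{z\alpha_t}$ is a gain, which lets a program of finite energy hold infinitely many instructions. The gate $G$ then passes $W$ to the data mode.

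For a polynomial $p$ in $c$ and $\bar c$, let $\|p\|$ be the sum of the moduli of its coefficients.

\begin{thm}[Universal Emergence]\label{univ}
Let $H$ be the Hamiltonian \eqref{H}. Let $p_1,p_2,\dots$ be any polynomials in $c$ and $\bar c$, and let $b>0$. There is a program with the following properties.
\begin{enumerate}
\item[(i)] $\langle a\rangle_{s,c}=p_s(c)$ for all $c\in\C$ and all integers $s\ge1$.
\item[(ii)] $\mathcal N_{t,c}$ is bounded on bounded sets of $t\ge0$ and $c\in\C$.
\item[(iii)] If $\deg p_s$ and $\log(1+\|p_s\|)$ are at most $e^{(b+o(1))s}$, then $\mathcal N_{t,c}\le\exp(e^{(b+o(1))t})$ as $t\to\infty$, uniformly for bounded $c$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the program.} Fix smooth, real, compactly supported functions of unit $L^2$ norm as follows:
\begin{itemize}
\item $f_1$ on $\C$ is radial and supported in $1\le|\kappa|\le2$;
\item $f_2$ on $\R$ is supported in $[0,1]$;
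\item $f_3$ on $\R$ satisfies $\sum_{k\in\mathbb Z}f_3(\omega+2\pi k)^2=1/2\pi$;
\item $f_4$ on $\R$ has support exactly $[b/2,b]$.
\end{itemize}
To obtain $f_3$, take a bump $f$ that is positive on $[-\pi,\pi]$ and divide it by $(2\pi\sum_kf(\cdot+2\pi k)^2)^{1/2}$. In the program, $a'$ is in the vacuum and the last ten modes have the real wave function
\[
\varphi=f_1(\kappa_1)f_1(\kappa_2)f_2(\eta)f_3(\omega)f_4(r)\,\gamma(z)\,\pi^{-1/2}e^{-|W-h(\kappa_1,\kappa_2,\omega)|^2/2},
\]
with $\gamma$ and $h$ chosen below.

Write $\Psi=\psi_c\varphi$, and let $\E$ denote expectation under $|\Psi|^2$. The variables $A-c$, $\kappa_1$, $\kappa_2$, $\eta$, $\omega$, $r$, $z$ and $W-h$ are independent. The first and the last are standard complex Gaussians. Moreover,
\begin{equation}\label{fourier}
\E\,e^{ik\omega}=0\quad\text{for every integer }k\ne0 .
\end{equation}

For a polynomial $g$ we have $\E\,g(A)=(e^{\partial\bar\partial}g)(c)$. Hence the polynomial
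\[
g_j=e^{-\partial\bar\partial}(p_j-c)=\sum_{k,l}g_{jkl}\,c^k\bar c^{\,l}
\]
satisfies $\E\,g_j(A)=p_j(c)-c$. This is the classical unbiased estimator built from Hermite polynomials. Put $\mu_k=\E|\kappa_1|^{2k}\ge1$ and
\[
h_j(\kappa_1,\kappa_2)=\sum_{k,l}\frac{k!\,l!\,g_{jkl}}{(j^2/2)^{k+l}\mu_k\mu_l}\,\bar\kappa_1^{\,k}\bar\kappa_2^{\,l}.
\]
By rotation invariance, $\E[\bar\kappa_1^{\,k}e^{\kappa_1u}]=\mu_ku^k/k!$ for every $u\in\C$, and likewise for $\kappa_2$. Averaging first over $\kappa_1,\kappa_2$ and then over $A$ gives
\begin{equation}\label{extract}
\E\left[h_je^{j^2\ell/2}\right]=\E\,g_j(A)=p_j(c)-c .
\end{equation}

Let $B_j=1+\sup(|h_j|+|\nabla h_j|)$, with the supremum over $|\kappa_1|,|\kappa_2|\le2$, and let $d_j=\max\{1,\deg p_j\}$. The operator $e^{-\partial\bar\partial}$ sends $c^k\bar c^{\,l}$ to a polynomial of norm at most $\sum_i\binom ki l^i=(1+l)^k$. Therefore
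\begin{equation}\label{Bj}
B_j\le(d_j+2)^{Cd_j}\,(1+\|p_j\|).
\end{equation}

Next, let $\varrho_j=\int\alpha_j(r)f_4(r)^2dr$. This sequence increases, and $j^{-1}\log\varrho_j\to b$ because the support of $f_4$ ends at $b$. Set $z_0=0$ and, for $j\ge1$,
\[
z_j=\max\left\{z_{j-1}+1,\ \frac2{\varrho_j}\log\left(2^{2j+1}B_j\right)\right\},\qquad
w_j=2^{-j-1}e^{-z_j\varrho_j/2}.
\]
Let $w_0=1-\sum_{j\ge1}w_j$ and $\gamma(z)=\sum_{j\ge0}\sqrt{w_j}\,f_2(z-z_j)$. The summands do not overlap, so $\gamma$ has unit norm.

For $x>0$, let $j(x)$ be the largest $j$ with $\varrho_j<2x$, or $0$ if there is none. For $j>j(x)$ we have $w_je^{xz_j}\le2^{-j-1}$, so
\begin{equation}\label{moment}
\int e^{xz}\left(\gamma^2+\gamma'^2\right)dz\le Ce^x\sum_{j\ge0}w_je^{xz_j}\le C\exp\left(x+xz_{j(x)}\right).
\end{equation}
In particular $\Gamma_j=\E\,e^{j\eta+z\alpha_j(r)}$ is finite. Keeping only the $j$-th summand of $\gamma$ and applying Jensen's inequality in $r$, we get
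\[
\Gamma_j\ge w_je^{z_j\varrho_j}\ge2^jB_j .
\]
Finally, define
\[
h=\sum_{j\ge1}\Gamma_j^{-1}e^{-ij\omega}h_j(\kappa_1,\kappa_2).
\]
For $|\kappa_1|,|\kappa_2|\le2$ this series converges in $C^1$, with $|h|\le1$ and $|\nabla h|\le2$.

\emph{Step 2: the energy.} Let $c$ range over a bounded set and let $t\ge0$. Put $Q(\chi)=\|q\chi\|^2+\|\nabla\chi\|^2$, $\chi=G^\dagger\Psi$ and $\chi_t=T_t\chi$. Since $|\nabla G|\le2|q|$, we have $\mathcal N_{t,c}\le Q(G\chi_t)\le6Q(\chi_t)$. A change of variables gives
\[
Q(\chi_t)=\int|\Phi_t|^2|\chi|^2+\left|(D\Phi_t)^{-\mathsf T}\left(\nabla\chi-\tfrac12\chi\nabla\log J_t\right)\right|^2dq .
\]

On the support of $\Psi$ the variables $\kappa_1,\kappa_2,\Lambda$ are bounded, $z\ge0$ and $b/2\le r\le b$. Put
\[
Y=(1+|W|)\exp\left[(1+t^2)(1+|A|)+(1+z)e^{bt}\right].
\]
By \eqref{flow}, each of $|q|$, $|\Phi_t|$, $\|D\Phi_t\|$, $J_t^{-1}$ and $|\nabla\log J_t|$ is at most $Y^C$ on that support, with $C$ independent of $t$. By Cramer's rule, so is $\|(D\Phi_t)^{-1}\|$. The bounds on $h$ give
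\[
|\chi|^2+|\nabla\chi|^2\le Y^Ce^{-|A-c|^2-|W-h|^2}\left(\gamma^2+\gamma'^2\right).
\]
In the resulting bound for $Q(\chi_t)$, the integral over $W$ is bounded and the integral over $A$ is at most $e^{C(1+t^4)}$. The integral over $z$ is controlled by \eqref{moment}. As $1+t^4\le Ce^{bt}$, we obtain
\begin{equation}\label{energy}
\mathcal N_{t,c}\le\exp\left[Ce^{bt}\left(1+z_{j(Ce^{bt})}\right)\right].
\end{equation}
This proves (ii).

Under the hypothesis of (iii), \eqref{Bj} gives $\log B_j\le e^{(b+o(1))j}$. Since $\varrho_j=e^{(b+o(1))j}$, it follows that $z_j\le e^{o(j)}$ and $j(Ce^{bt})\le(1+o(1))t$. Now \eqref{energy} gives (iii).

\emph{Step 3: the mean.} Since $G^\dagger aG=\frac12A+W+\partial_{\bar A}$ and the flow fixes $A$,
\[
\langle a\rangle_{t,c}=\tfrac c2+\E\left[We^{\Theta_t}\right]+\langle\chi_t|\partial_{\bar A}\chi_t\rangle .
\]
By \eqref{coh} we can write $\chi=Re^{iS}$, with $R$ real and
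\[
iS=\left(\tfrac c2-W\right)\bar A-\left(\tfrac{\bar c}2-\bar W\right)A .
\]
Then $\chi_t=(T_tR)\,e^{iS\circ\Phi_{-t}}$. The function $T_tR$ is real, and the estimate of Step 2 applies to it as well, so it lies in $H^1$. Hence $\int(T_tR)\,\partial_{\bar A}(T_tR)\,dq=0$, and only the phase contributes to the last term.

The $W$-component of $\Phi_{-t}$ is $W_-=We^{\Theta_{-t}}$. From \eqref{flow},
\[
\partial_{\bar A}W_-=\tfrac12t^2\kappa_2W_-,\qquad \partial_{\bar A}\bar W_-=\tfrac12t^2\bar\kappa_1\bar W_- .
\]
We differentiate $iS\circ\Phi_{-t}$ and return to the initial variables, in which $W_-$ becomes $W$. The result is the identity
\begin{equation}\label{mean}
\langle a\rangle_{t,c}=c+\E\left[We^{\Theta_t}\right]-\E\left[W+\tfrac12t^2\left(\kappa_2W\bar A-\bar\kappa_1\bar WA\right)\right].
\end{equation}
Averaging over $W-h$ replaces $W$ by $h$ throughout. The series for $h$ has no term of frequency zero in $\omega$, so the last expectation vanishes by \eqref{fourier}.

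Now let $t=s$ be a positive integer. As $\E|e^{\Theta_s}|<\infty$ and the series for $h$ converges uniformly, we may integrate term by term. By \eqref{fourier} only $j=s$ survives, and \eqref{extract} gives
\[
\E\left[he^{\Theta_s}\right]=\Gamma_s^{-1}\,\E\left[e^{s\eta+z\alpha_s(r)}\right]\E\left[h_se^{s^2\ell/2}\right]=p_s(c)-c .
\]
This proves (i).
\end{proof}

Degree three is the least possible, since under a quadratic Hamiltonian $\langle a\rangle_{t,c}$ is affine in $c$ and $\bar c$. Taking $p_s=F^s$ gives at once:

\begin{cor}\label{poly}
If $F$ is a polynomial in $c$ and $\bar c$, one program of finite energy gives $\langle a\rangle_{s,c}=F^s(c)$ for all $c\in\C$ and all integers $s\ge0$.
\end{cor}

This covers the logistic, H\'enon and complex quadratic maps, at all parameters. For general maps we have the following.

\begin{thm}[Autonomous Emergence of Classical Orbits]\label{orbits}
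Let $X\subset\C$ be compact, let $F:X\to X$ be continuous, and let $\eps_1,\eps_2,\dots$ be any positive numbers. There is a program for $H$, with finite energy at all times $t\ge0$, such that
\[
|\langle a\rangle_{s,c}-F^s(c)|\le\eps_s\qquad\text{for all }c\in X\text{ and }s\ge1 .
\]
If $F$ is only Borel, then for any Borel probability $P$ on $X$ and any $\delta>0$ the same holds for all $c$ in a compact set of probability at least $1-\delta$.
\end{thm}

\begin{proof}
By the Stone--Weierstrass theorem there are polynomials $p_s$ within $\eps_s$ of $F^s$ on $X$. Apply Theorem~\ref{univ}. In the Borel case, Lusin's theorem gives compact sets $X_s$, with $P(X_s)\ge1-2^{-s}\delta$, on which $F^s$ is continuous. Approximate on $\bigcap_sX_s$ instead.
\end{proof}

In \cite{G} the output is again a coherent state and $F$ is arbitrary. Neither feature can be kept once the gates are independent of the state. A channel cannot decrease the overlap $e^{-|c-c'|^2/2}$, so coherent outputs force $|F(c)-F(c')|\le|c-c'|$, which excludes sensitive dependence. That uniform emergence requires continuity is shown after Lemma~\ref{smooth}.

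\section{The Energy Cost of Emergent Chaos}

We now compare $H$ with all other devices. A \emph{device} is any quantum channel $\mathcal E$ from $n$ modes to one mode, so it may use ancillas, measurements and feedback. It may depend on $F$ and $s$, but not on $c$. Its output state and mean are
\[
\sigma_c=\mathcal E\left(|c\rangle\langle c|^{\otimes n}\right),\qquad m(c)=\Tr(a\sigma_c).
\]
Define
\[
E_s(\eps,n)=\inf\left\{\sup_{c\in X}\Tr(a^\dagger a\,\sigma_c)\ :\ \sup_{c\in X}|m(c)-F^s(c)|\le\eps\right\}.
\]
Only the energy of the output mode is charged here, and only step $s$ has to be correct.

We say that $F$ \emph{expands at rate} $\lambda>0$ on a compact set $X$ if two conditions hold.
\begin{enumerate}
\item[(E1)] On $X$, the function $F^s$ is bounded by $e^{o(s)}$ and has Lipschitz constant at most $e^{(\lambda+o(1))s}$.
\item[(E2)] There are $0<\delta\le\rho/8$ with the following property. For every $s\ge1$, the set $X$ contains a segment of half-length $\rho$, with midpoint $x$ and a point $x'$ on it, such that
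\begin{equation}\label{sep}
|x-x'|\le3\delta e^{-\lambda s},\qquad|F^s(x)-F^s(x')|\ge\delta/2 .
\end{equation}
\end{enumerate}

These conditions are automatic for smooth maps with a trapping region. Let $\V$ be $\R$ or $\C$. For a set $Z\subset\V$ with $F(Z)\subset Z$, put
\[
\lambda(F,Z)=\lim_{k\to\infty}\frac1k\log\sup_{Z}\|DF^k\| .
\]
This is the worst-case Lyapunov exponent. The same global expansion rate appears in \cite{CH} as the semiclassical limit of a quantum Lyapunov exponent. The next proof uses the idea of Pliss's hyperbolic times \cite{P}.

\begin{lem}\label{pliss}
Let $F(Z)\subset Z$, and let $F$ be $C^2$, with bounded first and second derivatives, on the $\rho$-neighbourhood of $Z$ in $\V$. Suppose $\lambda=\lambda(F,Z)>0$. For all sufficiently small $\delta>0$ and every $s\ge1$, there are $x\in F(Z)$ and $x'\in\V$ satisfying \eqref{sep}.
\end{lem}

\begin{proof}
By submultiplicativity, $\sup_Z\|DF^k\|\ge e^{\lambda k}$ for all $k$. By the definition of $\lambda$, we also have $\sup_Z\|DF^k\|\le Ce^{3\lambda k/2}$.

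Fix $s$. For large $k$, choose $y\in Z$ and a unit vector $v_0$ such that the vectors $v_i=DF^i(y)v_0$ satisfy $|v_k|\ge e^{\lambda k}/2$. Let $j\in[0,k]$ maximize $|v_j|e^{-(\lambda-1/s)j}$. The maximum is at least $e^{k/s}/2$, while the terms with index at most $s$ are bounded independently of $k$. Hence $j>s$ once $k$ is large.

Put $x=F^{j-s}(y)\in F(Z)$, $x_i=F^i(x)$ and $u_i=\delta v_{j-s+i}/|v_j|$ for $0\le i\le s$. Then $u_{i+1}=DF(x_i)u_i$ and $|u_s|=\delta$. The choice of $j$ gives
\[
|u_i|\le\delta e^{-(\lambda-1/s)(s-i)}\le3\delta e^{-\lambda(s-i)} .
\]

Let $x'=x+u_0$ and $y_i=F^i(x')-x_i$. We claim that $|y_i-u_i|\le\frac12\delta e^{-\lambda(s-i)}$ for $0\le i\le s$. This is trivial for $i=0$. Suppose it holds for all $l<i$, and let $4\delta<\rho$. Then $|y_l|\le4\delta e^{-\lambda(s-l)}<\rho$, and Taylor's formula gives $y_{l+1}=DF(x_l)y_l+R_l$ with $|R_l|\le C|y_l|^2$. Therefore
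\begin{align*}
|y_i-u_i|&\le\sum_{l<i}\|DF^{i-1-l}(x_{l+1})\|\,|R_l|\\
&\le C\delta^2e^{-2\lambda(s-i)}\sum_{l<i}e^{-\lambda(i-l)/2}\le C'\delta^2e^{-\lambda(s-i)},
\end{align*}
with $C'$ independent of $s$ and $\delta$. The claim follows for $\delta\le1/(2C')$. Taking $i=s$ gives $|y_s|\ge\delta/2$.
\end{proof}

\begin{cor}\label{trap}
Let $X\subset\V$ be compact. Let $F$ be $C^2$ near $X$ and map $X$ into its interior in $\V$. If $\lambda=\lambda(F,X)>0$, then $F$ expands at rate $\lambda$ on $X$.
\end{cor}

\begin{proof}
Choose $\rho$ so small that $F$ has bounded first and second derivatives on the $\rho$-neighbourhood of $X$, maps that neighbourhood into $X$, and has $F(X)$ at distance more than $\rho$ from $\V\setminus X$. Lemma~\ref{pliss} with $Z=X$ gives (E2).

On that neighbourhood $\|DF^s\|\le e^{(\lambda+o(1))s}$. This bounds the difference quotients of $F^s$ for points of $X$ closer than $\rho$. For other pairs the quotient is at most $\rho^{-1}\operatorname{diam}X$. Since $F^s(X)\subset X$, (E1) follows.
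\end{proof}

The quantum part of the lower bound says that the slope of a bounded mean can grow only logarithmically with the energy.

\begin{lem}\label{smooth}
Suppose that on a segment of half-length $\rho$ and midpoint $x$, a device has output energy at most $E$ and $|m|\le M$, where $M\ge1$. Let $0<\eps\le1$ and $L=1+\log((E+1)/\eps)$. For $x'$ on the segment with $|x'-x|\le\rho/2$,
\[
|m(x')-m(x)|\le2\eps+C_\rho M\max\{L,\sqrt{nL}\}\,|x'-x| ,
\]
where $C_\rho$ depends only on $\rho$.
\end{lem}

\begin{proof}
Let $\Pi$ project onto photon numbers at most $N_0=(E+1)^2/\eps^2$. For a state $\sigma$ of energy at most $E$, the inequality $2|\sigma_{k,k-1}|\le\sigma_{kk}+\sigma_{k-1,k-1}$ gives
\begin{equation}\label{trunc}
|\Tr(a\sigma)-\Tr(a\Pi\sigma)|\le\sum_{k>N_0}\sqrt k\,|\sigma_{k,k-1}|\le\frac{E+1}{\sqrt{N_0}}=\eps .
\end{equation}
The operator $O=\mathcal E^*(a\Pi)$ has norm at most $\sqrt{N_0}\le e^L$.

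Parametrize the segment by $c(\zeta)=x+\zeta e^{i\vartheta}$, $\zeta\in[-\rho,\rho]$. For complex $\zeta$ put
\[
f(\zeta)=\frac{\langle c(\bar\zeta)|^{\otimes n}\,O\,|c(\zeta)\rangle^{\otimes n}}{\langle c(\bar\zeta)|c(\zeta)\rangle^{n}} .
\]
The normalization factors of the coherent states cancel, so $f$ is entire. The denominator has modulus $e^{-2n(\im\zeta)^2}$, so $|f(\zeta)|\le e^{L+2n(\im\zeta)^2}$. On $[-\rho,\rho]$, $f$ is within $\eps$ of $m\circ c$ by \eqref{trunc}, and hence $|f|\le2M$ there.

Let $g(w)=f(\rho\cos w)$ and $u=\min\{1,\sqrt{L/n}\}$. The function $g$ is entire and periodic, and $|g|\le2M$ on the real axis. For $|\im w|\le u$ we have $|\im(\rho\cos w)|\le2\rho u$, so $|g|\le e^{(1+8\rho^2)L}$. Hadamard's three-lines theorem gives
\[
|g(w)|\le2Me^{1+8\rho^2}\qquad\text{for }|\im w|\le u/L .
\]
By Cauchy's estimate, $|g'|\le2Me^{1+8\rho^2}L/u$ on the real axis, and $L/u=\max\{L,\sqrt{nL}\}$. For real $w$ with $|\cos w|\le\frac12$ we have $|\sin w|\ge\frac12$. This bounds $f'$ on $[-\rho/2,\rho/2]$ and proves the lemma.
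\end{proof}

By \eqref{trunc}, the mean of a device with bounded energy on $X$ is a uniform limit of continuous functions on $X$. A function that such means approximate uniformly is therefore continuous. So the continuity assumed in the first part of Theorem~\ref{orbits} is necessary.

\begin{thm}[Energy Cost of Chaos]\label{cost}
Let $F$ expand at rate $\lambda>0$ on $X$. For every sufficiently small $\eps>0$,
\[
E_s(\eps,1)=\exp\left(e^{(\lambda+o(1))s}\right)\qquad(s\to\infty).
\]
Moreover, one program for $H$ follows all orbits from $X$ within $\eps$ at every step, with total energy $\sup_{c\in X}\mathcal N_{s,c}=\exp(e^{(\lambda+o(1))s})$.
\end{thm}

\begin{proof}
\emph{Lower bound.} We allow any $n$, for later use. Let $\eps\le\min\{1,\delta/16\}$ and $M_s=1+\sup_X|F^s|$. Consider a device with error at most $\eps$ and energy at most $E$ on $X$. At the points of (E2), Lemma~\ref{smooth} gives
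\[
\tfrac\delta2-2\eps\le|m(x')-m(x)|\le2\eps+3\delta C_\rho M_se^{-\lambda s}\max\{L,\sqrt{nL}\}.
\]
Hence
\begin{equation}\label{lower}
1+\log\frac{E+1}\eps\ \ge\ \min\left\{k_s,\frac{k_s^2}n\right\},\qquad k_s=\frac{e^{\lambda s}}{12\,C_\rho M_s}.
\end{equation}
By (E1), $k_s=e^{(\lambda-o(1))s}$. The case $n=1$ is the lower bound.

\emph{Upper bound.} Extend the real and imaginary parts of $F^s$ from $X$ to $\C$, keeping their bounds and Lipschitz constants. Fix a square centred at $0$ that contains $X$. Jackson's theorem \cite{T} states that a function with Lipschitz constant $\mathcal L$ on the square is within $C\mathcal L/d$ of a polynomial of degree at most $d$ in each real variable. By (E1), there is thus a polynomial $p_s$ within $\eps$ of the extension, with $d\le e^{(\lambda+o(1))s}$.

On the square, $|p_s|\le CM_s$. Its coefficients in the basis of products of Chebyshev polynomials are then at most $CM_s$, and the Chebyshev polynomial of degree $k$ has coefficient norm at most $3^k$. So $\|p_s\|\le C^dM_s$. Theorem~\ref{univ}, with $b=\lambda$, gives a program with error at most $\eps$ and total energy at most $\exp(e^{(\lambda+o(1))s})$. Running it for time $s$ and keeping the data mode is a device, so the two bounds match.
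\end{proof}

Combining polynomial approximation with unbiased estimation of polynomials, as in this upper bound, is a method from statistics \cite{LNS,CL}. In the setting of Corollary~\ref{trap}, $M_s$ is bounded, and \eqref{lower} gives the sharper lower bound $\log(1+E_s(\eps,1))\ge e^{\lambda s}/C-C$.

\section{Chirikov's Standard Map on $\C$}

Write $c=\theta+iy$. For $K>0$, the standard map \cite{Ch} lifted to the plane is $F(c)=\theta_1+iy_1$, where
\[
y_1=y+K\sin\theta,\qquad\theta_1=\theta+y_1 .
\]
We take initial conditions in the square $X=\{|\theta|,|y|\le2\pi\}$, which contains a full period cell.

\begin{thm}[Cost of the Standard Map]\label{std}
For every $K>0$ the standard map expands on $X$ at rate
\[
\lambda_K=\log\left(1+\tfrac K2+\sqrt{K+\tfrac{K^2}4}\right).
\]
Hence, for small $\eps$, $E_s(\eps,1)=\exp(e^{(\lambda_K+o(1))s})$, and $H$ attains this cost. No device with $n=1$ has finite output energy and mean exactly $F^2(c)$ for all $c$ in an open disc.
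\end{thm}

\begin{proof}
The Jacobian matrix is
\[
DF=\begin{pmatrix}1+K\cos\theta&1\\K\cos\theta&1\end{pmatrix}.
\]
Its entries are bounded in modulus by those of the positive matrix $DF(0)$, and $0$ is a fixed point. Thus $\sup_\C\|DF^s\|=\|DF(0)^s\|$. The larger eigenvalue of $DF(0)$ is $e^{\lambda_K}$, so $\lambda(F,\C)=\lambda_K$. Since $X$ is convex and $|F^s|\le Cs^2$ on $X$, (E1) holds.

Apply Lemma~\ref{pliss} with $Z=\C$ and $\rho=\pi$. Translating $x$ and $x'$ by the same element of $2\pi(\mathbb Z+i\mathbb Z)$ leaves $F^s(x')-F^s(x)$ unchanged. So we may assume $|\re x|,|\im x|\le\pi$, which gives (E2). Theorem~\ref{cost} now applies.

For the last statement, suppose such a device exists. Its energy is a supremum of continuous functions of $c$. By Baire's theorem it is at most some $E$ on a smaller disc $D$. Let $V$ be a Stinespring isometry of the device, and put $e_c=e^{ca^\dagger}|0\rangle$. The vector $aVe_c$ is locally bounded on $D$. Its inner products with vectors in the dense domain of $a^\dagger$ are holomorphic in $c$, so it is itself holomorphic. Hence
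\[
k(c,w)=e^{-cw}\langle Ve_{\bar w}|aVe_c\rangle
\]
is holomorphic on $D\times\C$. It satisfies $k(c,\bar c)=F^2(c)$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{order}
|k(c,w)|\le\sqrt E\,e^{|\bar w-c|^2/2}.
\end{equation}

On the other hand,
\[
F^2(c)=\theta_1+(1+i)(y_1+K\sin\theta_1).
\]
Substituting $\theta=(c+w)/2$ and $y=(c-w)/2i$ on the right gives an entire function of $(c,w)$. It agrees with $k$ on the set $w=\bar c$, and hence on all of $D\times\C$. Fix $c\in D$ and put $w=2i\tau-c$ with $\tau\to+\infty$. Then $y_1$ and $\theta_1$ are $O(e^\tau)$, while
\[
\im\theta_1=\tau-\re c+K\sinh\tau .
\]
Since $|\sin\theta_1|\ge\sinh|\im\theta_1|$, the function $|k|$ grows doubly exponentially in $\tau$. This contradicts \eqref{order}.
\end{proof}

The last statement shows that the exactness in Corollary~\ref{poly} does not extend to all real-analytic maps. The rate $\lambda_K$ is smooth in $K$, also where the last invariant circle breaks, because a guarantee over all of $X$ is governed by the hyperbolic fixed point.

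The version of the standard map in \cite{G} uses the modulus and argument of $c$, both reduced modulo $2\pi$. It is a discontinuous Borel map of a disc, and it is covered by the second part of Theorem~\ref{orbits}.

\section{Quantum Register Machines and the Three Regimes of Cost}

Additional registers can be used in two ways. First, they can hold different variables of a coupled map on $\C^m$. Parts (i) and (ii) of Theorem~\ref{univ}, and with them Corollary~\ref{poly} and Theorem~\ref{orbits}, then hold with $8m+4$ modes. One takes $A,\kappa_1,\kappa_2,W\in\C^m$ and $h$ with values in $\C^m$, reads $\kappa_1A$, $\kappa_2\bar A$ and $W\bar A$ as sums over components, and treats $k,l$ as multi-indices. The Jacobian becomes $\exp(rt+2m\re\Theta_t)$. The last term of \eqref{mean} is still linear in $W,\bar W$ with coefficients independent of $\omega$, so it still vanishes, and the other estimates change only in their constants.

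Second, the registers can hold copies of the same input. The next theorem gives the rate at which copies can be exchanged for energy.

\begin{thm}[Copies Against Energy]\label{copies}
Let $F$ expand at rate $\lambda>0$ on $X$, and let $s^{-1}\log n_s\to\nu\in[0,\infty)$. For every sufficiently small $\eps>0$,
\[
\lim_{s\to\infty}\frac1s\log\log\left(e+E_s(\eps,n_s)\right)=
\begin{cases}
\lambda,&0\le\nu\le\lambda,\\
2\lambda-\nu,&\lambda\le\nu\le2\lambda,\\
0,&\nu\ge2\lambda .
\end{cases}
\]
\end{thm}

\begin{proof}
The expression under the limit is nonnegative, so \eqref{lower} gives the lower bound in all three cases. Discarding all but one copy and using Theorem~\ref{cost} gives the upper bound $\lambda$. It remains to prove the upper bound $\max\{0,2\lambda-\nu\}$.

Multiply the Lipschitz extension of $F^s$ by a fixed smooth cutoff equal to $1$ on $X$. This gives a function $f$ on $\R^2$ with support in a fixed square, with $|f|\le CM_s$, and with Lipschitz constant $\mathcal L\le e^{(\lambda+o(1))s}$. Fix a Schwartz function $\phi$ of integral $1$ whose Fourier transform is supported in the unit disc, and put $\phi_k(x)=k^2\phi(kx)$. Then $|f-f*\phi_k|\le C\mathcal L/k$, which is at most $\eps$ for some $k=e^{(\lambda+o(1))s}$.

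The device measures each of the $n=n_s$ copies by heterodyne detection and averages the outcomes. The average is $c+\xi/\sqrt n$, with $\xi$ a standard complex Gaussian. The device then outputs the coherent state of amplitude $g(c+\xi/\sqrt n)$, where
\[
\hat g(w)=\hat f(w)\,\hat\phi(w/k)\,e^{|w|^2/4n}.
\]
Since $\E\,e^{iw\cdot\xi/\sqrt n}=e^{-|w|^2/4n}$, the output mean is $f*\phi_k(c)$, which is within $\eps$ of $F^s(c)$ on $X$. Fourier inversion gives $|g|\le CM_sk^2e^{k^2/4n}$. The energy is at most $\sup|g|^2$, so its logarithm is at most $e^{(2\lambda-\nu+o(1))s}+O(s)$.
\end{proof}

In the first regime even exponentially many copies leave the rate unchanged, and the single-copy Hamiltonian \eqref{H} remains optimal. In the second regime, copies and energy substitute for each other. The third regime begins at $s=(2\lambda)^{-1}\log n$, the time at which an uncertainty of size $n^{-1/2}$ is stretched to order one. This is the Ehrenfest time for an effective Planck constant $1/n$.

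The exponential copy bounds of \cite{GKJ,LENS} concern other encodings, whose outputs are bounded. Their counterpart here is that bounded energy requires $\nu\ge2\lambda$. Theorem~\ref{copies} also covers all smaller numbers of copies, with matching upper and lower bounds.

\section{Conclusion}

Path-dependent gates are not needed for classical orbits to emerge as quantum averages. One cubic Hamiltonian suffices for all continuous maps, all initial conditions and all times, and for polynomial maps the agreement is exact. Chaos does not limit the time for which a mean can follow an orbit. It does fix the energy needed, which grows doubly exponentially at the worst-case Lyapunov rate, whatever the device.

These are statements about means. By Theorem~\ref{cost}, the variance of the output is itself doubly exponential for some initial conditions, so the construction is not an efficient way to predict a chaotic orbit. The Hamiltonian is unbounded below, and the preparation of the program is not addressed. The logarithm of the optimal energy is determined up to a factor $e^{o(s)}$, for the worst initial condition. It remains open which exponent governs the cost when accuracy is required only for typical initial conditions.

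\end{document}
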